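\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{GOThm}[Thm]{Genus one theorem}
\newtheorem{SDPThm}[Thm]{Semidirect product theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
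\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\title{Severi-Brauer varieties of elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Amitsur conjectured that Severi-Brauer varieties of equal dimension are
birational whenever their classes generate the same subgroup of the Brauer
group. By a theorem of Koll\'ar, only algebras of prime power degree remain
to be treated.

We prove the conjecture, over any field and for every $n$, for Severi-Brauer
varieties of dimension $n-1$ which contain a genus one curve of degree $n$.
We apply this to algebras with a maximal subfield whose Galois closure has
group $C_n \rtimes H$, where $n$ is prime to $|H|$ and to the characteristic.
For these Krashen obtained the conjecture for a restricted set of exponents.
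We obtain all exponents, provided that the action of $H$ on $C_n$ is realized
in the $n$-torsion of an elliptic curve. This holds, whatever the order of
$H$, if the action is defined over a large finite field. The conjecture for
arbitrary algebras remains open.
\end{abstract}

\section{Introduction}

Throughout, $F$ is an infinite field of any characteristic, $F_s$ is a
separable closure, $\overline F$ is an algebraic closure, and
$\Gamma_F = \mathrm{Gal}(F_s/F)$. If $A$ is a central simple $F$-algebra of
degree $n$, then $V(A)$ is its Severi-Brauer variety of $n$-dimensional right
ideals. For $l$ prime to $n$, we let $A^l$ be the algebra of degree $n$ with
Brauer class $l[A]$.

We are concerned with the following problem.

\begin{Conj}[Amitsur \cite{Am}]
Let $A$ and $B$ be central simple $F$-algebras of the same degree. Then
$V(A)$ is birational to $V(B)$ if and only if $[A]$ and $[B]$ generate the
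same subgroup of $\Br(F)$.
\end{Conj}

The ``only if'' part is due to Amitsur. In the terminology of \cite{Kr03},
$(A,l)$ is \emph{true} if $V(A)$ is birational to $V(A^l)$, and the
conjecture is true for $A$ if $(A,l)$ is true for every $l$ prime to $n$.

Amitsur proved the conjecture for cyclic algebras. Roquette \cite{Roq} proved
it for solvable crossed products and for algebras which are not division
algebras. By Tregub \cite{Tr}, $(A,-1)$ is always true, and so is $(A,2)$ when
$n$ is odd. Krashen \cite{Kr08} reduced the problem to algebras without proper
intermediate subfields, and Koll\'ar \cite{Ko} settled it when $n$ is not a
prime power (see also \cite{Fl}). The first degree left open by these results
is $8$, and the first prime degree is $17$.

The condition we study is a condition on curves. By a genus one curve we mean
a smooth, projective, geometrically connected one. If $C$ is such a curve and
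$\lambda \in \Pic^n_{C/F}(F)$ with $n \geq 1$, the effective divisors in the
class $\lambda$ form a Severi-Brauer variety $|\lambda|$ of dimension $n-1$.
Its Brauer class is, up to sign, the period-index obstruction of \cite{ON}.

\begin{Def}
A central simple algebra $A$ of degree $n$ is \emph{elliptic} if there are a
genus one curve $C$ and a class $\lambda \in \Pic^n_{C/F}(F)$ such that $[A]$
and the class of $|\lambda|$ generate the same subgroup of $\Br(F)$.
\end{Def}

\begin{GOThm} \label{genus one theorem}
Amitsur's conjecture is true for every elliptic algebra.
\end{GOThm}

Section \ref{genus one section} contains the proof, and also that of the
following consequence.

\begin{Crlr} \label{criteria}
The conjecture is true for an algebra $A$ of degree $n$ in each of the
following cases.
\begin{enumerate}
\item[(a)] $V(A)$ contains a genus one curve of degree $n$.
\item[(b)] $A$ is split by the function field of a genus one curve which has
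an $F$-rational divisor of degree $n$.
\item[(c)] $n$ is prime to the characteristic, and for some elliptic curve
$E/F$ there is a $\Gamma_F$-equivariant embedding of $E[n]$ in
$\Aut_{F_s}(A \otimes F_s)$ whose algebra of fixed elements is $F_s$.
\end{enumerate}
\end{Crlr}

Our application is to the algebras considered in \cite{RoSa} and \cite{Kr03}.

\begin{Def} \label{sdp def}
An algebra $A$ of degree $n$ is a \emph{semidirect product algebra} if it has
a separable maximal subfield $K$ of degree $n$ whose Galois closure
$\widetilde K$ has group $G = C_n \rtimes H$, with $K = \widetilde K^H$. The
group $H$ then acts faithfully on $C_n$, so that $H \subset (\Z/n\Z)^*$. The
composite $\chi : \Gamma_F \to G \to H \subset (\Z/n\Z)^*$ is called the
\emph{character} of $(A,K)$.
\end{Def}

\begin{Def}
Suppose $n$ is prime to the characteristic, and let
$\chi : \Gamma_F \to (\Z/n\Z)^*$ be a character. Write $N_\chi$ for $\Z/n\Z$
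with $\Gamma_F$ acting through $\chi$, and put
$N_\chi^D = \Hom(N_\chi, \mu_n)$. We call $\chi$ \emph{elliptic} if
$N_\chi \oplus N_\chi^D \cong E[n]$ as $\Gamma_F$-modules for some elliptic
curve $E/F$.
\end{Def}

Let $S = \Z[\rho]/(1 + \rho + \cdots + \rho^{n-1})$, let $h \in H$ act on $S$
by $\rho \mapsto \rho^h$, and let $\overline\epsilon : S \to \Z/n\Z$ be the
ring homomorphism sending $\rho$ to $1$.

\begin{SDPThm} \label{sdp theorem}
Let $A$ be a semidirect product algebra as in \ref{sdp def}.
\begin{enumerate}
\item[(1)] $(A,l)$ is true whenever the residue of $l$ lies in
$\overline\epsilon\big((S^*)^H\big)$.
\item[(2)] If $n$ is prime to $|H|$ and to the characteristic, and $\chi$ is
elliptic, then $(A,l)$ is true for every $l$ prime to $n$.
\end{enumerate}
\end{SDPThm}

This is proved in section \ref{sdp section}. Part (1) is the main theorem of
Krashen's paper \cite{Kr03}, without his assumptions that $H$ is cyclic of
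order prime to $n$ and that $n$ is prime or $F$ contains a primitive $n$th
root of unity. The maps used for it are his, and the new content lies in part
(2). The next statement shows that part (2) places no bound on $|H|$.

\begin{Crlr} \label{constant}
Let $A$ be a semidirect product algebra of degree $n$, with $n$ prime to $|H|$
and to the characteristic. Suppose that $\chi$ is the restriction of a
character $\chi_0$ of $\Gamma_\kappa$, where $\kappa \subset F$ is one of the
following:
\begin{enumerate}
\item[(a)] a pseudo-algebraically closed field;
\item[(b)] a finite field with at least $n^6$ elements;
\item[(c)] a nonarchimedean local field whose residue field has at least $n^6$
elements and characteristic prime to $n$, with $\chi_0$ unramified.
\end{enumerate}
Then the conjecture is true for $A$.
\end{Crlr}

\begin{proof}
We may assume $n \geq 3$, and it suffices to show that $\chi_0$ is elliptic.
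The module $M = N_{\chi_0} \oplus N_{\chi_0}^D$ has the perfect alternating
pairing $((x,f),(x',f')) \mapsto f'(x)/f(x')$ with values in $\mu_n$. Elliptic
curves $E$ with a symplectic isomorphism $M \cong E[n]$ are classified by a
curve $Y/\kappa$ which is a twisted form of the modular curve $Y(n)$. By
\cite{KM}, $Y$ is smooth and geometrically connected, and its smooth completion
has $c = \frac{n^2}{2}\prod_{p \mid n}(1 - p^{-2})$ geometric cusps and genus
$g = 1 + c(n-6)/12$. We need a $\kappa$-point of $Y$.

In case (a) there is one by definition. In case (b), put $q = |\kappa|$. Since
$2g < n^3/2 \leq \sqrt q/2$, the Weil bound gives more than $q/2 > c$ rational
points on the completion, so one of them lies on $Y$. In case (c), apply (b)
to the residue field and lift a Weierstrass equation of the resulting curve.
The $n$-torsion of the lift is unramified, as is $M$, and the two modules
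agree over the residue field. Hence they are isomorphic.
\end{proof}

\begin{Rem}
To compare the two parts of \ref{sdp theorem}, let $n = p$ be prime and put
$m = |H|$. An element of $(S^*)^H$ is a unit in a number field of degree
$(p-1)/m$, and all its conjugates have the same image under
$\overline\epsilon$. Taking its norm, we see that every $l$ in part (1)
satisfies $l^{(p-1)/m} \equiv \pm 1 \pmod p$. Thus part (1) never gives the
whole conjecture when $m \geq 3$, and it gives only $l \equiv \pm 1$ when
$m = p-1$. For $p = 17$ and $m = 8$ or $16$, the exponents supplied by
\cite{Kr03} and \cite{Tr} together are the squares modulo $17$. Corollary
\ref{constant} supplies the nonsquares as well.

Division algebras as in \ref{constant} exist for every $p$ and every
$m \mid p-1$. Take $\kappa$ finite and large, of characteristic other than
$p$, and let $\chi_0$ have order $m$ and cut out $\kappa'/\kappa$. Let
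$G = C_p \rtimes \chi_0(\Gamma_\kappa)$ act on
$\widetilde K = \kappa'(x_g : g \in G)$, through $H$ on $\kappa'$ and by
permuting the variables. Over $\widetilde K^G$, take a versal torsor under the
torus attached to $K = \widetilde K^H$ in section \ref{monomial section}. It
is nontrivial, because the cyclic algebra of $\widetilde K(t)$ over
$\widetilde K^{C_p}(t)$ with parameter $t$ is not split. The corresponding
algebra has prime degree and is therefore a division algebra.

Rowen and Saltman \cite{RoSa} showed, in the presence of roots of unity, that
semidirect product algebras with $m = 2,3,4,6$ are cyclic. We know of no such
result for general $m$ and $\chi$. Nor can we show that the algebras above are
noncyclic, since the cyclicity problem in prime degree is open (see \cite{BV}
for its recent solution in degree $5$).
\end{Rem}

\begin{Rem}
These results do not settle Amitsur's conjecture. An elliptic algebra is split
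by a genus one curve, and Reichstein and Scavia \cite{ReSc} found Brauer
classes which no genus one curve splits. (For existence results, see
\cite{dJH} and \cite{AAS}.) For semidirect product algebras whose character is
not elliptic, we prove nothing beyond \ref{sdp theorem}(1).
\end{Rem}

The proof of \ref{genus one theorem} considers vector bundles of rank $k$ and
determinant $\lambda$ on $C$, together with a section. We show that the
birational type of the moduli space of such pairs does not depend on $k$, and
that for $k$ prime to $n$ it is that of a Severi-Brauer variety whose class is
the class of $|\lambda|$ divided by $k$. The passage from rank $k$ to rank
$k+1$ by extensions is due to Polishchuk \cite{Po98,Po22}, following work of
Thaddeus and of Feigin and Odesskii. Over $\mathbb{C}$, with $k$ and $k+1$
both prime to $n$, he used it to construct Cremona transformations of
$\PP^{n-1}$. The use of weights of vector bundles on moduli stacks is borrowed
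from \cite{KS} and \cite{Ho}. What we add is the passage through ranks which
are not prime to $n$, the descent to $F$ with the computation of the Brauer
classes, and the application to semidirect product algebras.

\section{Preliminaries}

An unadorned tensor product is over $F$. Two irreducible algebraic stacks over
$F$ are called birational, written $\sim$, if they have isomorphic nonempty
open substacks. This is an equivalence relation, and on varieties it is the
usual one.

\subsection{Divisor classes and vector bundles} \label{bundle section}

For a smooth projective geometrically integral variety $X$ there is an exact
sequence
\begin{equation} \label{delta}
\Pic(X) \to \Pic(X_{F_s})^{\Gamma_F} \overset{\delta}{\to} \Br(F)
\to \Br(F(X)),
\end{equation}
and $\delta$ is compatible with pullback along morphisms. For $X = V(A)$ one
has $\delta(\cO(1)) = \pm[A]$. For a genus one curve $C$ the second term is
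$\Pic_{C/F}(F)$, and if $\lambda$ has positive degree then $|\lambda|$ has
class $\pm\delta(\lambda)$. See \cite[\S 5.4]{GS} and \cite{ON}. The signs
depend on conventions and will not matter.

A genus one curve has trivial canonical bundle, and we fix a trivialization.
We use the following form of Atiyah's classification, which holds in every
characteristic (\cite{At}, \cite[Ch.~14]{Po03}).

\begin{Thm}[Atiyah] \label{atiyah}
Let $C$ be a genus one curve over an algebraically closed field, and let
$r \geq 1$ and $d$ be coprime. Every line bundle of degree $d$ is the
determinant of a stable bundle of rank $r$, and this bundle is unique up to
isomorphism.
\end{Thm}

A stable bundle has only scalar endomorphisms. If $Q$ and $Q'$ are
nonisomorphic stable bundles of equal slope, then $\Hom(Q,Q') = \Hom(Q',Q) = 0$,
and Serre duality gives $\Ext^1(Q,Q') = 0$. Likewise $H^1(Q) = 0$ when $Q$ is
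stable of positive degree.

We write $\Bun_{r,d}$ for the stack of vector bundles of rank $r$ and degree
$d$ on $C$. It is an algebraic stack, smooth over $F$, with affine diagonal.
The first order deformations of $Q$ are classified by $\Ext^1(Q,Q)$. The
morphism $\det : \Bun_{r,d} \to \Pic^d_{C/F}$ is smooth. Indeed, its
differential is $H^1$ of the trace $\cEnd(Q) \to \cO_C$, which is a surjection
of sheaves, and $H^1$ is right exact on a curve.

\subsection{Gerbes} \label{gerbe section}

An algebraic stack whose inertia is flat and locally of finite presentation is
a gerbe over an algebraic space $Z$ \cite[Tag 06QJ]{St}. Pullback identifies
vector bundles on $Z$ with vector bundles on the gerbe on which inertia acts
trivially, compatibly with tensor operations.

Suppose in particular that $\mathcal{G}$ is a $\Gm$-gerbe over $\Spec F$, and
that $\cH$ is a vector bundle of rank $n$ on $\mathcal{G}$ on which $t \in \Gm$
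acts as multiplication by $t$. Then $\cEnd(\cH)$ descends to a central simple
$F$-algebra $B$ of degree $n$. Sending a nonzero vector $s$ to the right ideal
of endomorphisms with image in the line of $s$ gives an isomorphism
\begin{equation} \label{gerbe sbv}
(\text{total space of } \cH) \smallsetminus (\text{zero section})
\ \cong\ V(B).
\end{equation}
This may be checked after a field extension which trivializes the gerbe, where
it becomes $(W \smallsetminus 0)/\Gm = \PP(W)$ for a vector space $W$.

\subsection{Heisenberg subgroups}

Let $n$ be prime to the characteristic and let $M \cong (\Z/n\Z)^2$. A
homomorphism $\theta : M \to \PGL_n(F_s)$ has a commutator pairing
$e_\theta : M \times M \to \mu_n$, whose value at $(x,y)$ is the commutator of
any matrices lifting $\theta(x)$ and $\theta(y)$. We recall a standard fact.

\begin{Lem} \label{heisenberg}
If $e_\theta$ is perfect, then $\theta$ is injective, $\theta(M)$ is its own
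centralizer in $\PGL_n(F_s)$, and $\theta$ is determined by $e_\theta$ up to
conjugation.
\end{Lem}

\begin{proof}
The kernel of $\theta$ lies in the radical of $e_\theta$, so it is trivial.
Choose a basis $x,y$ of $M$ and lifts $u,v$ of $\theta(x),\theta(y)$ with
$u^n = v^n = 1$. Then $uv = \zeta vu$, where $\zeta = e_\theta(x,y)$ is a
primitive $n$th root of unity. These relations present $M_n(F_s)$ as a symbol
algebra, and the last assertion follows from the Skolem-Noether theorem. An
element centralizing $\theta(M)$ acts by multiplying $u$ and $v$ by $n$th roots
of unity. Each such automorphism is conjugation by some $u^iv^j$.
\end{proof}

\subsection{Monomial maps} \label{monomial section}

Here we restate the Galois monomial maps of \cite{Kr03} in terms of a torus.
Let $K/F$ be a separable field extension of degree $n$, let $\Omega$ be the set
of its embeddings in $F_s$, and put $K_s = K \otimes F_s$. Let $T$ be the torus
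$R_{K/F}\Gm/\Gm$. We have an exact sequence
\begin{equation} \label{torus sequence}
1 \to F_s^* \to K_s^* = \Z[\Omega] \otimes_{\Z} F_s^* \to T(F_s) \to 1.
\end{equation}
By Hilbert's Theorem 90, its connecting map identifies $H^1(F,T)$ with
$\Br(K/F)$.

The torus $T$ is a subgroup of $\PGL(K)$, and it acts simply transitively on a
dense open subset of $\PP(K)$. Twisting $\End_F(K)$ by $c \in H^1(F,T)$ gives
the algebra $A_c$ of degree $n$ with Brauer class $c$. Every algebra of degree
$n$ with maximal subfield $K$ arises in this way. The variety $V(A_c)$ is the
twist of $\PP(K)$ by $c$, so it contains the $T$-torsor of class $c$ as a dense
open subset.

Let $\Sigma \in \Z[\Omega]$ be the sum of the elements of $\Omega$. If $P$ is an
endomorphism of the $\Gamma_F$-module $\Z[\Omega]$, then
$P\Sigma = \epsilon(P)\Sigma$ for some integer $\epsilon(P)$, since $\Gamma_F$
is transitive on $\Omega$. Hence $P$ induces an endomorphism of $T$.

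\begin{Lem} \label{monomial}
$P$ acts on $H^1(F,T)$ as multiplication by $\epsilon(P)$. If $P$ is invertible
on $\Z[\Omega]/\Z\Sigma$, then $V(A_c) \sim V(A_{\epsilon(P)c})$ for every $c$.
\end{Lem}

\begin{proof}
$P$ gives an endomorphism of (\ref{torus sequence}) which is the
$\epsilon(P)$th power map on $F_s^*$. The first assertion follows because the
connecting map is natural and injective. In the second case $P$ is an
automorphism of $T$, so the torsors of classes $c$ and $P_*c$ are isomorphic as
varieties.
\end{proof}

\section{Proof of the genus one theorem} \label{genus one section}

Fix a genus one curve $C$ and $\lambda \in \Pic^n_{C/F}(F)$, with $n \geq 1$.
Let $\cL$ be a line bundle on $C_{\overline F}$ in the class $\lambda$. For
$k \geq 1$, let $\cB_k$ be the open substack defined by $H^1(Q) = 0$ in the
fiber of
\[
\det : \Bun_{k,n} \to \Pic^n_{C/F}
\]
over $\lambda$. The fiber is taken over a point of the Picard scheme, so an
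isomorphism of $\det Q$ with $\cL$ is not part of the data.

Let $\cQ$ be the universal bundle on $C \times \cB_k$, and let $\pi$ be the
projection to $\cB_k$. By Riemann-Roch and cohomology and base change,
$\cH_k = \pi_*\cQ$ is a vector bundle of rank $n$ whose formation commutes with
base change. We denote the total spaces of $\cH_k$ and $\cH_k^\vee$ by $\cP_k$
and $\cP_k^\vee$. Thus $\cP_k$ classifies pairs $(Q,s)$ with $s \in H^0(Q)$. We
shall construct a chain
\[
\cP_1 \sim \cP_1^\vee \sim \cP_2 \sim \cP_2^\vee \sim \cP_3 \sim \cdots
\]
and recognize Severi-Brauer varieties among its terms.

\subsection{The general bundle of rank $k$}

Put $g = \gcd(k,n)$.

\begin{Lem} \label{general bundle}
The stack $\cB_k$ is smooth and geometrically irreducible. It has a nonempty
open substack $\cB_k^\circ$ whose geometric points are the bundles with
determinant $\lambda$ of the form $Q_1 \oplus \cdots \oplus Q_g$, where the
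$Q_i$ are pairwise nonisomorphic stable bundles of rank $k/g$ and degree $n/g$.
\end{Lem}

\begin{proof}
The fiber of $\det$ over $\lambda$ is smooth by section \ref{bundle section}.
To see that it is geometrically connected, take two bundles of rank $k$ and
determinant $\cL$ on $C_{\overline F}$, and a point $x \in C(\overline F)$. For
large $j$, both become globally generated after twisting by $\cO(jx)$. A
globally generated bundle of rank $k$ on a curve has $k-1$ sections which are
independent at every point. So both of our bundles are extensions of
$\cL((k-1)jx)$ by $\cO(-jx)^{\oplus(k-1)}$, and these extensions are
parametrized by an affine space. The fiber is therefore geometrically
connected, and being smooth it is geometrically irreducible.

Let $\mathcal{U} \subset (\Bun_{k/g,n/g})^g$ be the open substack of tuples of
stable bundles with pairwise distinct determinants. By \ref{atiyah}, these are
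exactly the tuples of pairwise nonisomorphic stable bundles. For such a tuple,
with $Q = \bigoplus Q_i$, we have
\[
\Ext^1(Q,Q) = \bigoplus_i \Ext^1(Q_i,Q_i).
\]
Thus the direct sum morphism $\mathcal{U} \to \Bun_{k,n}$ is a morphism of
smooth stacks which is surjective on first order deformations. It is therefore
smooth, and its image is open. Let $\cB_k^\circ$ be the intersection of this
image with the fiber over $\lambda$. It lies in $\cB_k$, because each $Q_i$ is
stable of positive degree. It is nonempty by \ref{atiyah}, because $\cL$ is a
tensor product of $g$ distinct line bundles of degree $n/g$.
\end{proof}

It follows that $\cP_k$ and $\cP_k^\vee$ are smooth and geometrically
irreducible.

On $\cB_k^\circ$, put $\mathcal{R} = \pi_*\cEnd(\cQ)$. At every geometric point,
$\End(Q)$ is a product of $g$ copies of the ground field. Since $\cB_k^\circ$
is reduced, $\mathcal{R}$ is locally free and commutes with base change, and so
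it is a commutative \'etale algebra of rank $g$. The inertia of $\cB_k^\circ$ is
the torus $\mathcal{R}^*$. By section \ref{gerbe section}, $\cB_k^\circ$ is a
gerbe over an algebraic space $Z_k$, which is smooth, irreducible and
quasi-separated.

\begin{Lem} \label{regular}
Over some nonempty open substack of $\cB_k$, the bundle $\cH_k$ has an
endomorphism $a$ with $n$ distinct eigenvalues at every geometric point.
\end{Lem}

\begin{proof}
The algebra $\mathcal{R}$ acts on $\cH_k$ over $\cB_k^\circ$. Let
$\mathcal{A} \subset \cEnd(\cH_k)$ be its centralizer. Splitting $\mathcal{R}$
\'etale locally shows that $\mathcal{A}$ is a subbundle, with geometric fibers
$\prod_i \End(H^0(Q_i))$. Inertia acts on $\cEnd(\cH_k)$ through conjugation by
$\mathcal{R}^*$, so it acts trivially on $\mathcal{A}$. Hence $\mathcal{A}$
descends to $Z_k$. The discriminant of the characteristic polynomial on $\cH_k$
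descends with it, to a polynomial function on this vector bundle.

The space $Z_k$ has a dense open subspace which is an integral scheme. The
generic fiber of the descended bundle is a vector space over an infinite field.
The discriminant is a nonzero polynomial on it, since
$\prod_i \End(H^0(Q_i))$ contains all diagonal matrices in a suitable basis.
Choose a vector at which the discriminant does not vanish, extend it to a
section over an open set where the discriminant remains invertible, and pull
back to $\cB_k^\circ$.
\end{proof}

\begin{Prop} \label{coprime}
If $k$ is prime to $n$, there is a central simple $F$-algebra $A_k$ of degree
$n$ such that $V(A_k)$ is a dense open substack of $\cP_k$. Moreover
$V(A_1) = |\lambda|$, and
\[
k[A_k] = [A_1] \quad\text{in } \Br(F).
\]
\end{Prop}

\begin{proof}
Here $g = 1$. By \ref{atiyah}, the smooth space $Z_k$ has exactly one
$\overline F$-point, so $Z_k = \Spec F$. Thus $\cB_k^\circ$ is a $\Gm$-gerbe over
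$F$, and $t \in \Gm$ acts on $\cH_k$ as multiplication by $t$. Let $A_k$ be the
algebra to which $\cEnd(\cH_k)$ descends. The first assertion is then
(\ref{gerbe sbv}). For $k = 1$, a line bundle with a nonzero section is the
same thing as an effective divisor, so $V(A_1) = |\lambda|$.

The determinant gives a morphism $\det : \cB_k^\circ \to \cB_1^\circ$ which sends
the automorphism $t$ to $t^k$. Hence inertia acts trivially on
$\cH_k^{\otimes k} \otimes \det^*\cH_1^\vee$, and this bundle descends to an
$F$-vector space $W$. Taking endomorphisms, we obtain
$A_k^{\otimes k} \otimes A_1^{op} \cong \End_F(W)$.
\end{proof}

\subsection{Two birational isomorphisms}

The first is a relative form of the standard Cremona transformation, which
relates $V(A)$ to $V(A^{op})$.

\begin{Prop} \label{duality}
For every $k \geq 1$, we have $\cP_k \sim \cP_k^\vee$.
\end{Prop}

\begin{proof}
We work over the open substack given by \ref{regular}. Call $s \in \cH_k$ cyclic
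if $s, as, \ldots, a^{n-1}s$ is a basis. Call $e \in \cH_k^\vee$ cyclic if
$e, e \circ a, \ldots, e \circ a^{n-1}$ is a basis. These conditions define open
substacks of $\cP_k$ and $\cP_k^\vee$, which are nonempty because $a$ has
distinct eigenvalues. Consider the equations
\begin{equation} \label{hankel}
e(s) = e(as) = \cdots = e(a^{n-2}s) = 0, \qquad e(a^{n-1}s) = 1.
\end{equation}
Over any base, a cyclic $s$ determines a unique solution $e$, and a cyclic $e$
determines a unique solution $s$. If (\ref{hankel}) holds, then the matrix
$\big(e(a^{i+j}s)\big)_{0 \leq i,j < n}$ has ones on the antidiagonal and zeros
above it. It is therefore invertible, which forces both $s$ and $e$ to be
cyclic. So the substack of $\cP_k \times_{\cB_k} \cP_k^\vee$ defined by
(\ref{hankel}) projects isomorphically onto each of the two open substacks.
\end{proof}

The second is Polishchuk's construction \cite{Po98}, carried out on the stacks.

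\begin{Prop} \label{extension}
For every $k \geq 1$, we have $\cP_k^\vee \sim \cP_{k+1}$.
\end{Prop}

\begin{proof}
Let $U$ be an affine $F$-scheme and let $Q \in \cB_k(U)$. Relative Serre duality
gives $\pi_*Q^\vee = 0$ and $R^1\pi_*Q^\vee \cong (\pi_*Q)^\vee$, compatibly with
base change. Therefore $\Hom(Q,\cO) = 0$, and $\Ext^1(Q,\cO)$ is the module of
sections of $(\pi_*Q)^\vee$. It follows that a $U$-point $(Q,e)$ of
$\cP_k^\vee$ is the same thing as an extension
\begin{equation} \label{sequence}
0 \to \cO \overset{s}{\to} Q' \to Q \to 0
\end{equation}
on $C \times U$ with $Q \in \cB_k(U)$. Isomorphisms of such points correspond
bijectively to isomorphisms of extensions which are the identity on $\cO$.

We have $\det Q' \cong \det Q$. At a geometric point, the connecting map
$H^0(Q) \to H^1(\cO)$ of (\ref{sequence}) is the functional $e$ up to sign. As
$H^1(Q) = 0$ and $H^1(\cO)$ is one-dimensional, $H^1(Q')$ vanishes exactly when
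$e \neq 0$. So $(Q,e) \mapsto (Q',s)$ is a morphism from the complement of the
zero section in $\cP_k^\vee$ to $\cP_{k+1}$.

This morphism lands in the substack of $\cP_{k+1}$ on which $s$ has no zero
along $C$, which is open because $C$ is proper. Conversely, let $(Q',s)$ be a
$U$-point of that substack. Then $Q = Q'/s\cO$ is a vector bundle with the same
determinant as $Q'$. Being a quotient of $Q'$, it has $H^1(Q) = 0$ on every
fiber. We thus recover an extension (\ref{sequence}), whose class is nonzero on
every fiber because $H^1(Q') = 0$. The two constructions are mutually inverse,
and so they identify two nonempty open substacks.
\end{proof}

\subsection{Proof of theorem \ref{genus one theorem}}

By \ref{duality} and \ref{extension}, $\cP_1 \sim \cP_k$ for all $k \geq 1$. By
\ref{coprime}, it follows that $V(A_1) \sim V(A_k)$ whenever $k$ is prime to
$n$.

Let $B$ be any algebra of degree $n$ whose class generates the same subgroup as
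$[A_1]$. Since $n[A_1] = 0$, we may write $[B] = l[A_1]$ with $l$ prime to $n$.
Choose $k \geq 1$ with $kl \equiv 1 \pmod n$. Then
\[
[A_k] = lk[A_k] = l[A_1] = [B].
\]
The degrees agree, so $B \cong A_k$, and $V(B) \sim |\lambda|$. If $A$ is
elliptic with respect to $(C,\lambda)$, this applies to $A$ and to every $A^l$
with $l$ prime to $n$. Hence $V(A) \sim |\lambda| \sim V(A^l)$. \qed

\subsection{Proof of corollary \ref{criteria}}

(a) The restriction of $\cO(1)$ to the curve is a class $\lambda$ of degree $n$
with $\delta(\lambda) = \pm[A]$. So $A$ is elliptic.

(b) By \cite{Roq} we may assume that $A$ is a division algebra. Let $C$ be the
curve and $D$ the divisor. By (\ref{delta}), $[A] = \delta(\mu)$ for a class
$\mu$ of some degree $d$. Put $d' = \gcd(d,n)$. Every unit modulo $n/d'$ lifts
to a unit modulo $n$, so there are integers $u,v$ with $u$ prime to $n$ and
$ud + vn = d'$. The class $\lambda = u\mu + v[D]$ has degree $d'$, and
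$\delta(\lambda) = u[A]$. As $|\lambda|$ has dimension $d'-1$, the index $n$ of
$u[A]$ divides $d'$. Thus $d' = n$, and $A$ is elliptic.

(c) Put $M = E[n]$, and let $e$ be the commutator pairing of its action on
$V(A)_{F_s} \cong \PP^{n-1}$. If $x$ lies in the radical of $e$, then a lift of
$x$ to $A \otimes F_s$ is fixed by $M$. This lift is therefore a scalar, and
$x = 0$. So $e$ is perfect.

For $k$ prime to $n$, write $X_k(C,\lambda)$ for the variety $V(A_k)$ of
\ref{coprime}. Its construction commutes with field extension and is functorial
for isomorphisms of pairs $(C,\lambda)$. Let $\lambda_0$ be the class of $n$
times the origin of $E$. Translations by $M$ preserve $\lambda_0$, so $M$ acts
on $X_k(E,\lambda_0)_{F_s}$, compatibly with $\Gamma_F$. Let $e_k$ be the
commutator pairing of this action. The pairing $e_1$ is that of the theta group
of $\lambda_0$, and it is perfect \cite[\S 23]{Mu}.

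We claim that $e_k^k = e_1$. Let $Q$ be the stable bundle of rank $k$ and
determinant $\lambda_0$ on $E_{\overline F}$. By the uniqueness in \ref{atiyah},
translation by $x \in M$ lifts to a bundle automorphism $g_x$ of $Q$, and $g_x$
induces the action of $x$ on $X_k(E,\lambda_0)_{\overline F} = \PP(H^0(Q))$. The
commutator of $g_x$ and $g_y$ covers the identity of $E$, so it is a scalar,
namely $e_k(x,y)$. The maps $\det g_x$ and $\det g_y$ lift the same translations
to $\det Q$, and their commutator is $e_k(x,y)^k$. This proves the claim.

Since $e$ and $e_1$ are perfect alternating pairings on $(\Z/n\Z)^2$, we have
$e^k = e_1$ for some $k \geq 1$ prime to $n$. For this $k$, the claim gives
$e = e_k$. By \ref{heisenberg} there is an $M$-equivariant isomorphism
\[
f : X_k(E,\lambda_0)_{F_s} \to V(A)_{F_s}.
\]
For $\gamma \in \Gamma_F$, the conjugate ${}^\gamma f$ is again $M$-equivariant.
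So $\xi_\gamma = f^{-1} \circ {}^\gamma f$ centralizes $M$, and by
\ref{heisenberg} it lies in $M$. Twisting $(E,\lambda_0)$ by the cocycle $\xi$
gives a genus one curve $C$ with a class $\lambda \in \Pic^n_{C/F}(F)$. By
functoriality, $X_k(C,\lambda)$ is the twist of $X_k(E,\lambda_0)$ by $\xi$,
which is $V(A)$. By \ref{coprime}, the class of $|\lambda|$ is $k[A]$, and so
$A$ is elliptic. \qed

\section{Proof of the semidirect product theorem} \label{sdp section}

Let $A$, $K$, $\widetilde K$, $G$ and $\chi$ be as in \ref{sdp def}, and let
$\sigma$ generate $C_n$. Put $L = \widetilde K^{C_n}$, so that $[L:F] = |H|$
and $K \otimes L = \widetilde K$. We keep the notation of section
\ref{monomial section}, and write $A = A_c$ with $c \in H^1(F,T)$. The group
$\Gamma_F$ acts on $\Omega = G/H$ through $G$, and $C_n$ acts on $\Omega$ simply
transitively.

\subsection{Exponents coming from units}

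We prove part (1), following \cite{Kr03}. Identify $S$ with the quotient of
$\Z[C_n]$ by the multiples of $1 + \sigma + \cdots + \sigma^{n-1}$. The kernel
is $\Z$ with trivial $H$-action, and $H^1(H,\Z) = 0$. So every
$w \in (S^*)^H$ lifts to an element $P \in \Z[C_n]^H$.

This element commutes with $G$, and hence it defines an endomorphism of the
$\Gamma_F$-module $\Z[\Omega]$. The integer $\epsilon(P)$ is the augmentation of
$P$, which is congruent to $\overline\epsilon(w)$ modulo $n$. The quotient
$\Z[\Omega]/\Z\Sigma$ is a free $S$-module of rank one, on which $P$ acts as the
unit $w$. Part (1) now follows from \ref{monomial}. \qed

\subsection{A Heisenberg subgroup of $\Aut(A)$}

From now on, $n$ is prime to $|H|$ and to the characteristic. The following is
a cohomological version of the normal form for semidirect product algebras used
in \cite{RoSa} and \cite{Kr03}.

\begin{Prop} \label{sdp heisenberg}
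There is a $\Gamma_F$-equivariant embedding of $N_\chi \oplus N_\chi^D$ in
$\Aut_{F_s}(A \otimes F_s)$ whose algebra of fixed elements is $F_s$.
\end{Prop}

\begin{proof}
We begin with the split algebra $\End_F(K)$. Regard $K_s$ as the algebra of
functions from $\Omega$ to $F_s$. The action of $C_n$ on $\Omega$ embeds $C_n$
in $\PGL(K_s)$. Its image $N$ is stable under $\Gamma_F$, which acts on it
through conjugation in $G$. Thus $N \cong N_\chi$.

The group $N$ normalizes $T(F_s)$ and meets it trivially. Let $N'$ be the
subgroup of $T(F_s)$ fixed by $N$. The class of a function $\varphi$ lies in
$N'$ exactly when $y(\varphi)/\varphi$ is constant for every $y \in N$. Sending
this class to the character $y \mapsto y(\varphi)/\varphi$ is a
$\Gamma_F$-isomorphism $N' \cong N_\chi^D$. Hence
\[
M = N \times N' \subset \PGL(K_s)
\]
is a commutative $\Gamma_F$-stable subgroup, isomorphic to
$N_\chi \oplus N_\chi^D$. The functions representing elements of $N'$ span
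$K_s$. So an endomorphism of $K_s$ fixed by $N'$ is multiplication by an
element of $K_s$, and if it is also fixed by $N$ then it is a scalar.

We claim that $c$ is represented by a cocycle with values in $N'$. It suffices
to show that its image $c'$ in $H^1(F, T(F_s)/N')$ is zero. First, $nc' = 0$,
because $nc = 0$.

Next, the endomorphism $\sigma - 1$ of $T$ is defined over $L$, and its kernel
on $T(F_s)$ is $N'$. It is surjective on $T(F_s)$. Indeed, $F_s$ contains the
$n$th roots of its elements, so every class in $T(F_s)$ is represented by a
function whose values have product $1$, and such a function has the form
$\sigma(\varphi)/\varphi$. So $\sigma - 1$ is an isomorphism of
$\Gamma_L$-modules $T(F_s)/N' \to T(F_s)$. It carries the restriction $c'_L$ to
$(\sigma - 1)_*c_L$. This class vanishes by \ref{monomial}, applied to
$\widetilde K/L$, since $\epsilon(\sigma - 1) = 0$. Thus $c'_L = 0$, and taking
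corestriction gives $|H|\,c' = 0$. As $|H|$ is prime to $n$, we conclude that
$c' = 0$, which proves the claim.

Therefore $A$ is the twist of $\End_F(K)$ by a cocycle with values in $M$.
Since $M$ is commutative, twisting does not change the action of $\Gamma_F$ on
$M$. So $M$ embeds equivariantly in $\Aut_{F_s}(A \otimes F_s)$, and its algebra
of fixed elements is still $F_s$.
\end{proof}

\subsection{Proof of part (2)}

If $\chi$ is elliptic, then $N_\chi \oplus N_\chi^D \cong E[n]$ for an elliptic
curve $E/F$. By \ref{sdp heisenberg}, the algebra $A$ satisfies condition (c) of
\ref{criteria}. Hence $(A,l)$ is true for every $l$ prime to $n$. \qed

\end{document}
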